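\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

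\begin{document}

\title[The comparison theorem for embedded jump loci]{A short proof of the
natural comparison theorem for embedded jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu proved that, near the trivial representation, the
representation varieties and cohomology jump loci of a space agree with
the varieties of flat connections and resonance varieties of a finite
model, compatibly with any uniformly modeled finite family of maps.
We give a short, self-contained proof. It uses no minimal models, no
Malcev completions, and no twisted de Rham theorem. The main point is
that the jump ideals of a complex can be read off from its cohomology,
viewed as a functor of the coefficient module. The argument also
matches the non-reduced structures on the jump loci, and makes one of
the original connectivity hypotheses unnecessary.
\end{abstract}

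\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{Two kinds of jump loci}

Fix a linear algebraic group $G$ over $\kk=\R$ or $\C$ and a rational
representation $\iota\colon G\to\GL(V)$, with derivative
$\theta\colon\g\to\gl(V)$. A pointed space $X$ with fundamental group
$\pi$ has {\em characteristic varieties}
\[
\VV^i_r(X,\iota)=\{\rho\in\Hom(\pi,G)\mid
\dim H^i(X,V_{\iota\circ\rho})\ge r\}.
\]
A commutative differential graded algebra (cdga) $A$ has a set
$\F(A,\g)$ of {\em flat connections}, which are the solutions
$\omega\in A^1\otimes\g$ of $d\omega+\frac12[\omega,\omega]=0$. Writing
$d_\omega=d+\theta(\omega)$, one defines the {\em resonance varieties}
\[
\RR^i_r(A,\theta)=\{\omega\in\F(A,\g)\mid
\dim H^i(A\otimes V,d_\omega)\ge r\}.
\]

Let $q\ge1$ be an integer. The space $X$ is {\em $q$-finite} if it is
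homotopy equivalent to a connected CW-complex with finite $q$-skeleton,
and $A$ is {\em $q$-finite} if $A^0=\kk$ and $\dim A^{\le q}<\infty$.
In that case, the above sets are affine varieties for $i\le q$. Dimca
and Papadima \cite[Thm.~B]{DP} showed that the two kinds of loci have
isomorphic analytic germs at the origins when $A$ models $X$ up to
degree $q$. Papadima and Suciu \cite{PS} made this comparison natural
for finite families of maps, and applied it to K\"ahler manifolds,
hyperplane arrangements, and principal bundles.

\subsection{The comparison theorem}

Let $\{f\colon X\to X_f\}_{f\in E}$ be a finite, non-empty family of
pointed maps. Put $\pi_f=\pi_1(X_f)$, and let
$f_\sharp^!\colon\Hom(\pi_f,G)\to\Hom(\pi,G)$ be the map induced by $f$.
Let $\{\Phi_f\colon A_f\to A\}_{f\in E}$ be morphisms of augmented
cdgas. We write $\Omega$ for Sullivan's functor of polynomial forms.
Our aim is to give a simpler proof of \cite[Thm.~1.1]{PS}, in the
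following form. Condition \eqref{h3} is recalled in
Definition~\ref{def:unif}.

\begin{theorem}
\label{thm:main}
Assume that:
\begin{enumerate}
\item\label{h1} $X$, $A$, and all $X_f$ and $A_f$ are $q$-finite;
\item\label{h2} each $\Phi_f$ is $(q-1)$-connected, that is, bijective
in degrees less than $q$ and injective in degree $q$;
\item\label{h3} $\Omega(f)\simeq_q\Phi_f$, uniformly in $f\in E$.
\end{enumerate}
There are then isomorphisms of analytic germs
$a\colon\F(A,\g)_{(0)}\to\Hom(\pi,G)_{(1)}$ and
$a_f\colon\F(A_f,\g)_{(0)}\to\Hom(\pi_f,G)_{(1)}$ satisfying
$a\circ(\Phi_f\otimes\id)=f_\sharp^!\circ a_f$ for every $f\in E$.
For all $i\le q$ and $r\ge0$, they give commuting squares of reduced
analytic pairs,
\begin{equation}
\label{eq:main}
\begin{gathered}
\xymatrix{
(\F(A,\g),\RR^i_r(A,\theta))_{(0)} \ar[r]^-{a}_-{\cong}
& (\Hom(\pi,G),\VV^i_r(X,\iota))_{(1)}\\
(\F(A_f,\g),\RR^i_r(A_f,\theta))_{(0)}
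\ar[u]^{\Phi_f\otimes\id}\ar[r]^-{a_f}_-{\cong}
& (\Hom(\pi_f,G),\VV^i_r(X_f,\iota))_{(1)}.\ar[u]_{f_\sharp^!}
}
\end{gathered}
\end{equation}
In fact, $a$ and $a_f$ match the determinantal ideals which define the
jump loci.
\end{theorem}

In \cite{PS}, the maps $f$ are also required to be $(q-1)$-connected,
and only the radicals of the determinantal ideals are compared.

\subsection{Earlier proofs}

The proof in \cite{PS} uses the deformation theory of Goldman--Millson
\cite{GM} and of Manetti, together with homotopy lifting, to replace
each zig-zag of cdgas by one passing through a minimal model adapted
to $\pi$. It then invokes two results from \cite{DP}. The first
(Proposition 6.16 there) says that monodromy is bijective over Artin
rings, and depends on Sullivan's theorem relating the $1$-minimal model
to the Malcev completion of $\pi$. The second (Lemma 9.9) matches the
completed radical ideals of the jump loci, and depends on the twisted
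de Rham theorem of Sullivan and G\'omez Tato. Artin approximation
finishes the argument.

Budur and Wang \cite{BW} found a more direct way to compare jump loci,
including their non-reduced structure, and carried it out for
$\GL_n(\C)$-representations of a single smooth manifold. They attach
jump ideals to every complex in a zig-zag by means of finite free
resolutions, and compare these ideals through minimal resolutions.
Their complexes must be bounded above, with finitely generated
cohomology in all degrees, which need not be the case in
Theorem~\ref{thm:main}.

\subsection{Outline of the argument}

Over an Artin ring $\Lambda$, all that we carry along a zig-zag is the
gauge class of a flat connection $\omega$ on a cdga $B$, and the functor
$N\mapsto H^i(B\otimes V\otimes N,d_\omega)$ on $\Lambda$-modules. Two
such functors are compared by induction on the length of $N$, which
reduces everything to untwisted cohomology. Jump ideals appear only at
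the two ends, where Schanuel's lemma recovers them from the functor
(Lemma~\ref{lem:schanuel}). Monodromy needs no separate theory either.
We obtain it by applying to the universal cover of $X$ the invariance
lemma which is already needed to state condition~\eqref{h3}.

Apart from textbook algebra and topology, we quote only Artin's
approximation theorem, and the ordinary de Rham theorem and extension
property for polynomial forms. No result from \cite{PS,DP,BW,GM} is
assumed, but several ideas are borrowed. The encoding of a family of
maps by ideals in one ring comes from \cite[\S2]{PS}.
Lemma~\ref{lem:gm} is an easy case of \cite[Thm.~2.4]{GM}, with the
same obstruction-theoretic proof. Induction on length is applied to
twisted complexes by Wang in \cite{Wa}. Developing maps are classical;
see \cite[Thm.~5.1]{ML} for a recent account of the nilpotent case on
smooth manifolds. Resolutions by representable functors go back to
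Auslander \cite{Au}.

\subsection{Conventions}

Spaces are pointed and path-connected, and tensor products are over
$\kk$. An {\em acdga} is a non-negatively graded, augmented cdga $B$
with $H^0(B)=\kk$; its augmentation ideal is $\overline{B}$. A cochain
map is a {\em $q$-equivalence} if it is bijective on $H^{\le q}$ and
injective on $H^{q+1}$. An {\em Artin ring} is a finite-dimensional
local $\kk$-algebra $(\Lambda,\m)$ with residue field $\kk$. Both
$\Hom(\pi,G)$ and $\F(A,\g)$ carry their natural, possibly non-reduced,
scheme structures. A hat denotes completion at the maximal ideal.

\section{Artin approximation}
\label{sect:artin}

We begin with the passage from formal to analytic isomorphisms. It
rests on the following result, valid over both $\R$ and $\C$.

\begin{theorem}[{\cite[Thm.~1.2]{Ar}}]
\label{thm:artin}
Let $F(y,z)=0$ be a finite system of convergent power series equations,
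and let $\hat z(y)$ be a formal solution without constant term. For
each $n\ge1$, there is a convergent solution congruent to $\hat z(y)$
modulo $(y)^n$.
\end{theorem}

An analytic algebra is a non-zero quotient of a ring $\kk\{x\}$ of
convergent series in finitely many variables. By the inverse function
theorem, a morphism of analytic algebras is surjective as soon as it is
surjective on cotangent spaces.

\begin{lemma}
\label{lem:artin}
Let $R$ and $S$ be analytic algebras, with ideals $I_j\subseteq R$ and
$J_j\subseteq S$ for $1\le j\le n$. If an isomorphism
$\alpha\colon\widehat R\to\widehat S$ takes each $I_j\widehat R$ onto
$J_j\widehat S$, then some isomorphism $R\to S$ takes each $I_j$ onto
$J_j$.
\end{lemma}

\begin{proof}
Put $I_0=0$ and $J_0=0$. Write $R$ and $S$ as quotients of $\kk\{x\}$
and $\kk\{y\}$, and let $P_j(x)$ and $Q_j(y)$ be columns of generators
for the preimages of $I_j$ and $J_j$. If the formal series $\xi(y)$
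represent $\alpha(x)$, then
\[
P_j(\xi(y))=M_j(y)\,Q_j(y)\qquad(0\le j\le n),
\]
for some matrices $M_j$ of formal series. Apply Theorem~\ref{thm:artin}
modulo $(y)^2$, with unknowns $\xi$ and $M_j-M_j(0)$. We obtain a
morphism $e\colon R\to S$ with $e(I_j)\subseteq J_j$. It agrees with
$\alpha$ on cotangent spaces, and so it is surjective.

In the same way, $\alpha^{-1}$ yields a surjection $S\to R$ taking
$J_j$ into $I_j$. The composite $R/I_j\to S/J_j\to R/I_j$ is a
surjective endomorphism of a noetherian ring, hence injective. Thus $e$
induces isomorphisms $R/I_j\cong S/J_j$ for $0\le j\le n$, as required.
\end{proof}

\section{Flat connections over Artin rings}
\label{sect:flat}

In this section we show that gauge classes of flat connections, as well
as their cohomology, can be transported along $q$-equivalences.

\subsection{Deformation functors}

Embed $G$ in a general linear group, so that we may compute with
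matrices. For an acdga $B$ and an Artin ring $(\Lambda,\m)$, set
\[
\F_B(\Lambda)=\{\omega\in B^1\otimes\g\otimes\m\mid d\omega+\omega^2=0\},
\qquad
\GG_B(\Lambda)=\exp(\overline B{}^0\otimes\g\otimes\m).
\]
An element $u=\exp(b)$ of the gauge group $\GG_B(\Lambda)$ acts on
$\F_B(\Lambda)$ on the right, by
\begin{equation}
\label{eq:gauge}
\omega^u=u^{-1}\omega u+u^{-1}du
=\omega+\sum_{n\ge0}\frac{(-\ad b)^n}{(n+1)!}\,(db+[\omega,b]).
\end{equation}
The orbit set $\Def_B(\Lambda)$ is functorial in both $B$ and
$\Lambda$. If $B^0=\kk$, the gauge group is trivial, and $\Def_B=\F_B$.

\begin{lemma}
\label{lem:gm}
The action \eqref{eq:gauge} is free, and every $1$-equivalence of
acdgas $B\to B'$ induces a bijection
$\Def_B(\Lambda)\to\Def_{B'}(\Lambda)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\Lambda$, the case $\Lambda=\kk$ being clear.
Choose an ideal $0\ne I\subseteq\m$ with $\m I=0$, and put
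$\mathfrak z=\g\otimes I$. The map $\GG_B(\Lambda)\to\GG_B(\Lambda/I)$
is onto. Its kernel consists of the elements $1+b$ with
$b\in\overline B{}^0\otimes\mathfrak z$, and $\omega^{1+b}=\omega+db$.
By induction, an element fixing $\omega$ is of this form, and so
$db=0$. Since $H^0(B)=\kk$, we get $b=0$. This proves freeness.

We now describe the fiber of $\Def_B(\Lambda)\to\Def_B(\Lambda/I)$ over
a class $[\omega_0]$. Lift $\omega_0$ to
$\omega\in B^1\otimes\g\otimes\m$. The curvature
$\Theta=d\omega+\omega^2$ lies in $B^2\otimes\mathfrak z$, and
$d\Theta=\Theta\omega-\omega\Theta=0$. Any other lift is $\omega+\eta$
with $\eta\in B^1\otimes\mathfrak z$, and has curvature $\Theta+d\eta$.
Hence $\omega_0$ has a flat lift exactly when
$[\Theta]\in H^2(B)\otimes\mathfrak z$ vanishes, and the flat lifts
then form a torsor under the closed elements $\eta$. Every class in the
fiber contains a flat lift of $\omega_0$. By freeness over $\Lambda/I$,
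two flat lifts are gauge equivalent if and only if they differ by some
$db$. As $d\overline B{}^0=dB^0$, a non-empty fiber is a torsor under
$H^1(B)\otimes\mathfrak z$.

This description is natural in $B$. Our $1$-equivalence is bijective on
$\Def(\Lambda/I)$, by induction. It matches the non-empty fibers
because it is injective on $H^2$, and it is bijective on each of them
because it is bijective on $H^1$.
\end{proof}

\subsection{Homotopies and uniform families}

The path algebra of an acdga $B$ is
$PB=\kk\oplus(\overline B\otimes\bigwedge(t,dt))$, where $\deg t=0$.
Two acdga maps $B'\to B$ are {\em homotopic} if they arise from one
acdga map $B'\to PB$ by evaluating at $t=0$ and $t=1$.

\begin{corollary}
\label{cor:htpy}
Homotopic maps induce the same map on deformation functors.
\end{corollary}

\begin{proof}
The inclusion $B\to PB$ is a quasi-isomorphism, so it is bijective on
$\Def$. Both evaluations are left inverse to it, so they agree on
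$\Def$.
\end{proof}

Let $Z$ be a zig-zag of acdga $q$-equivalences, with terms
$B_0,\dots,B_\ell$. Composing the bijections from Lemma~\ref{lem:gm}
and their inverses, we get an isomorphism of functors
$\beta_Z\colon\Def_{B_\ell}\to\Def_{B_0}$.

\begin{definition}[{\cite[Defs.~3.2 and 6.3]{PS}}]
\label{def:unif}
The relation $\Omega(f)\simeq_q\Phi_f$ means that there is a diagram of
acdgas
\begin{equation}
\label{eq:ladder}
\begin{gathered}
\xymatrix{
\Omega(X) & B_1\ar[l]\ar[r] & \cdots & B_{\ell-1}\ar[l]\ar[r] & A\\
\Omega(X_f)\ar[u]^{\Omega(f)} & B'_1\ar[u]\ar[l]\ar[r] & \cdots
& B'_{\ell-1}\ar[u]\ar[l]\ar[r] & A_f\ar[u]_{\Phi_f}
}
\end{gathered}
\end{equation}
whose top row $Z_f$ and bottom row $Z'_f$ are zig-zags of
$q$-equivalences, and whose squares commute up to homotopy. It holds
{\em uniformly} in $f\in E$ if the diagrams can be chosen so that all
the isomorphisms $\beta_{Z_f}$ are equal.
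\end{definition}

If one starts from smooth forms on simplices, it suffices to prolong
both rows by the natural quasi-isomorphism from polynomial to smooth
forms.

\subsection{Cohomology functors}

For $\omega\in\F_B(\Lambda)$, consider the functor
\[
H^i_\omega(N)=H^i(B\otimes V\otimes N,d_\omega)
\]
on finitely generated $\Lambda$-modules $N$. A gauge transformation
$u=\exp(b)$ acts on $B\otimes V\otimes N$ through
$\iota(u)=\exp(\theta(b))$, and \eqref{eq:gauge} gives
\begin{equation}
\label{eq:conj}
d_\omega\circ\iota(u)=\iota(u)\circ d_{\omega^u}.
\end{equation}
Thus, up to isomorphism, $H^i_\omega$ depends only on the class
$[\omega]\in\Def_B(\Lambda)$.

\begin{lemma}
\label{lem:length}
Let $\varphi_N\colon C(N)\to C'(N)$ be a natural transformation between
exact functors from finitely generated $\Lambda$-modules to cochain
complexes. If $\varphi_\kk$ is a $q$-equivalence, then so is every
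$\varphi_N$.
\end{lemma}

\begin{proof}
The map $\varphi_N$ is a $q$-equivalence precisely when its mapping
cone has no cohomology in degrees $\le q$. The cone is an exact functor
of $N$, so the modules with this property are closed under extensions.
Every $N$ has a finite filtration with quotients $\kk$.
\end{proof}

\begin{corollary}
\label{cor:zig}
If $\beta_Z[\omega]=[\omega']$, then $H^i_\omega\cong H^i_{\omega'}$
for all $i\le q$.
\end{corollary}

\begin{proof}
By \eqref{eq:conj}, it is enough to treat a single $q$-equivalence
$B\to B'$ sending $\omega$ to $\omega'$. Apply Lemma~\ref{lem:length}
to the map $(B\otimes V\otimes N,d_\omega)\to
(B'\otimes V\otimes N,d_{\omega'})$, noting that both differentials are
untwisted when $N=\kk$.
\end{proof}

\section{Monodromy and developing maps}
\label{sect:mon}

We now pass from flat connections on $\Omega(X)$ to representations of
$\pi$. For a simplicial set $K$, an element of $\Omega(K)$ is a family
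of polynomial forms on the simplices of $K$, compatible with faces and
degeneracies. We need two facts, for which see \cite[\S10]{FHT}:
integration over simplices is a quasi-isomorphism
$\Omega(K)\to C^\bullet(K,\kk)$, and restriction
$\Omega(\Delta^n)\to\Omega(\partial\Delta^n)$ is onto.

Let $K$ be the singular simplicial set of $X$, so that
$\Omega(X)=\Omega(K)$. Let $p\colon\wK\to K$ be its universal cover,
with base vertex $\tilde x$. The group $\pi$ acts freely, on the left,
on the simplices of $\wK$, and $p^*$ identifies $\Omega(X)$ with the
$\pi$-invariant forms. Put
\[
U(\Lambda)=\ker\big(G(\Lambda)\to G(\kk)\big)=\exp(\g\otimes\m).
\]
The elements of $\GG_{\Omega(\wK)}(\Lambda)$ are the simplexwise
polynomial maps $u\colon\wK\to U(\Lambda)$ with $u(\tilde x)=1$. We
call $u$ a {\em developing map} for a homomorphism
$\rho\colon\pi\to U(\Lambda)$ if $\gamma^*u=\rho(\gamma)\,u$ for all
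$\gamma\in\pi$. In that case $\rho(\gamma)=u(\gamma\tilde x)$, so $u$
determines $\rho$.

\begin{prop}
\label{prop:mon}
There is a bijection
$\mon\colon\Def_{\Omega(X)}(\Lambda)\to\Hom(\pi,U(\Lambda))$, natural
in $X$ and $\Lambda$. If $\rho=\mon[\omega]$, then
$H^i_\omega(N)\cong H^i(X,(V\otimes N)_{\iota\circ\rho})$ for all $i$,
naturally in $N$.
\end{prop}

\begin{proof}
Let $\omega\in\F_{\Omega(X)}(\Lambda)$. Since $\wK$ is simply
connected, $\kk\to\Omega(\wK)$ is a $1$-equivalence. By
Lemma~\ref{lem:gm}, there is a unique
$u\in\GG_{\Omega(\wK)}(\Lambda)$ such that
\begin{equation}
\label{eq:dev}
p^*\omega=0^u=u^{-1}du .
\end{equation}
Set $\rho(\gamma)=u(\gamma\tilde x)$. Then
$\rho(\gamma)^{-1}\gamma^*u$ also solves \eqref{eq:dev} and takes the
value $1$ at $\tilde x$, so it equals $u$. It follows that $\rho$ is a
homomorphism, with developing map $u$. If
$v\in\GG_{\Omega(X)}(\Lambda)$, then $\omega^v$ leads to $u\cdot p^*v$,
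and thus to the same $\rho$. We may therefore define
$\mon[\omega]=\rho$. This is natural, since \eqref{eq:dev} is preserved
by maps of Artin rings, and by pull-back along the based lift of a
pointed map.

Suppose $\omega$ and $\omega'$ give the same $\rho$, with developing
maps $u$ and $u'$. Then $u^{-1}u'$ is $\pi$-invariant, hence of the
form $p^*v$, and $\omega'=\omega^v$. Thus $\mon$ is injective.

Given any $\rho$, we build a developing map by induction on the
skeleta of $\wK$, starting from $u(\gamma\tilde x)=\rho(\gamma)$. In
each remaining orbit of non-degenerate simplices, choose one simplex,
extend $\log u$ to it from its boundary, and define $u$ on the rest of
the orbit by $\gamma^*u=\rho(\gamma)u$. The flat connection $u^{-1}du$
is $\pi$-invariant, so it equals some $p^*\omega$, and
$\mon[\omega]=\rho$. Thus $\mon$ is surjective.

Finally, with $\omega$, $u$, and $\rho$ as above, consider the map
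\[
(\Omega(X)\otimes V\otimes N,d_\omega)\longrightarrow
\Hom_\pi(C_\bullet(\wK),V\otimes N),\qquad
\eta\longmapsto\Big(\sigma\mapsto\int_\sigma\iota(u)\,p^*\eta\Big).
\]
Its values are equivariant cochains because $u$ is a developing map.
It is a cochain map by \eqref{eq:conj}, \eqref{eq:dev}, and Stokes'
formula. Both sides are exact in $N$, since the chain groups
$C_j(\wK)$ are free over $\pi$. For $N=\kk$, we recover the ordinary
integration map tensored with $V$, which is a quasi-isomorphism.
Lemma~\ref{lem:length} completes the proof.
\end{proof}

\section{Cohomology jump ideals}
\label{sect:jump}

We next recall the equations of the jump loci, as in \cite{DP,BW}, and
show that they are determined by the cohomology functors.

\subsection{Jump ideals of complexes}

A {\em $q$-finite complex} $C$ over a noetherian ring $T$ is a sequence
of matrices $d^0,\dots,d^q$ over $T$ with $d^{j}d^{j-1}=0$, where $d^j$
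has a finite number $c_j$ of columns. We allow $d^q$ to have infinitely
many rows, and we put $c_{-1}=0$ and $d^{-1}=0$. Each $T$-module $N$
gives a complex $N^{c_0}\to\cdots\to N^{c_q}\to\prod N$, whose
cohomology in degree $i\le q$ we denote by $H^i(C,N)$.

The {\em jump ideal} $J^i_r(C)\subseteq T$ is generated by the minors
of size $c_i-r+1$ of the block matrix $d^{i-1}\oplus d^i$; it is the
unit ideal when $r>c_i$. Its formation commutes with change of rings.
For a homomorphism from $T$ to a field $\kappa$, the dimension of
$H^i(C,\kappa)$ is $c_i-\rank_\kappa(d^{i-1}\oplus d^i)$, and so
\begin{equation}
\label{eq:points}
J^i_r(C)\,\kappa=0\iff\dim_\kappa H^i(C,\kappa)\ge r .
\end{equation}

We will use Fitting's lemma \cite[Cor.-Def.~20.4]{Ei}: if a module is
presented by $n<\infty$ generators and any set of relations, then the
ideal of $(n-s)$-minors of the relation matrix depends only on the
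module and on $s$.

\begin{lemma}
\label{lem:schanuel}
Let $C$ and $C'$ be $q$-finite complexes over $T$, and let $i\le q$. If
the functors $H^i(C,-)$ and $H^i(C',-)$ on finitely generated
$T$-modules are isomorphic, then $J^i_r(C)=J^i_r(C')$ for all $r$.
\end{lemma}

\begin{proof}
Let $W_j$ be the quotient of $T^{c_j}$ by the span of the rows of
$d^j$. The kernel of $d^j$ on $N^{c_j}$ is $\Hom_T(W_j,N)$, so we have
an exact sequence of additive functors,
\[
0\to\Hom_T(W_{i-1},-)\to\Hom_T(T^{c_{i-1}},-)\to\Hom_T(W_i,-)
\to H^i(C,-)\to0 .
\]
Representable functors are projective, by Yoneda's lemma. Hence this
sequence and its analogue for $C'$ are projective resolutions of the
same functor. We now apply Schanuel's lemma: the cone of a comparison
map is a bounded exact complex of projectives, so it splits, and the
sum of its even terms is isomorphic to the sum of its odd terms. By
Yoneda's lemma again,
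\[
W_{i-1}\oplus W_i\oplus T^{c'_{i-1}}\;\cong\;
W'_{i-1}\oplus W'_i\oplus T^{c_{i-1}} .
\]
The left side has $c_{i-1}+c_i+c'_{i-1}$ generators, and its relation
matrix is $d^{i-1}\oplus d^i$, padded with zero columns. For
$s=c_{i-1}+c'_{i-1}+r-1$, its Fitting ideal is therefore $J^i_r(C)$. By
symmetry, that of the right side is $J^i_r(C')$.
\end{proof}

\subsection{The two universal complexes}
\label{subsec:univ}

Let $X$ be a $q$-finite space, and choose a homotopy equivalent
CW-complex with finite $q$-skeleton. Its cellular cochains, twisted by
$\iota$ composed with the tautological representation, form a
$q$-finite complex $C_X$ over the coordinate ring of $\Hom(\pi,G)$.
Likewise, if $A$ is a $q$-finite cdga, the operator $d_\omega$ of the
tautological flat connection gives a $q$-finite complex $C_A$ over the
coordinate ring of $\F(A,\g)$.

Points $\rho\in\Hom(\pi,U(\Lambda))$ and $\omega\in\F_A(\Lambda)$ are
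homomorphisms from these rings to $\Lambda$. Applying them to the
entries of our matrices, we get complexes $C_X(\rho)$ and $C_A(\omega)$
over $\Lambda$. For $i\le q$ we have, naturally in $N$,
\begin{equation}
\label{eq:special}
H^i(C_X(\rho),N)\cong H^i(X,(V\otimes N)_{\iota\circ\rho}),
\qquad
H^i(C_A(\omega),N)=H^i_\omega(N).
\end{equation}

Let $R$ and $S$ be the analytic algebras of the germs
$\Hom(\pi,G)_{(1)}$ and $\F(A,\g)_{(0)}$, and set
\[
J^i_r(X)=J^i_r(C_X)\,R,\qquad J^i_r(A)=J^i_r(C_A)\,S .
\]
By \eqref{eq:points}, these ideals cut out $\VV^i_r(X,\iota)_{(1)}$ and
$\RR^i_r(A,\theta)_{(0)}$. They are the determinantal ideals mentioned
in Theorem~\ref{thm:main}.

\section{Comparing the embedded jump loci}
\label{sect:proof}

We first compare the formal germs for one space and one model, and then
prove the main result.

\subsection{The formal comparison}

Let $X$ and $A$ be $q$-finite, and let $Z$ be a zig-zag of acdga
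$q$-equivalences joining $\Omega(X)$ to $A$. The local homomorphisms
from $\widehat R$ to an Artin ring $\Lambda$ form the set
$\Hom(\pi,U(\Lambda))$, and those from $\widehat S$ form the set
$\F_A(\Lambda)=\Def_A(\Lambda)$. Hence the natural bijection
\[
\mon\circ\beta_Z\colon\F_A(\Lambda)\longrightarrow\Hom(\pi,U(\Lambda))
\]
is composition with a unique isomorphism
$\alpha_Z\colon\widehat R\to\widehat S$.

\begin{prop}
\label{prop:formal}
The isomorphism $\alpha_Z$ takes $J^i_r(X)\widehat R$ onto
$J^i_r(A)\widehat S$, for all $i\le q$ and $r\ge0$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the quotient of $\widehat S$ by a power of its maximal
ideal. The projection $\widehat S\to\Lambda$ is a flat connection
$\omega$, and its composite with $\alpha_Z$ is the representation
$\rho=\mon(\beta_Z(\omega))$. By Corollary~\ref{cor:zig},
Proposition~\ref{prop:mon}, and \eqref{eq:special}, the functors
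$H^i(C_A(\omega),-)$ and $H^i(C_X(\rho),-)$ are isomorphic.
Lemma~\ref{lem:schanuel} shows that $J^i_r(A)\widehat S$ and
$\alpha_Z(J^i_r(X)\widehat R)$ have the same image in $\Lambda$. Since
the power was arbitrary, the two ideals are equal, by Krull's
intersection theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $R_f$ and $S_f$ be the analytic algebras attached to $X_f$ and
$A_f$, and let $\phi_f\colon R\to R_f$ and $\psi_f\colon S\to S_f$ be
the morphisms induced by $f_\sharp^!$ and $\Phi_f\otimes\id$. By
uniformity, $\alpha=\alpha_{Z_f}$ does not depend on $f$. Put
$\alpha_f=\alpha_{Z'_f}$. Diagram \eqref{eq:ladder} commutes strictly
after applying $\Def$, by Corollary~\ref{cor:htpy}, and $\mon$ is
natural in the space. Therefore,
\begin{equation}
\label{eq:comm}
\hat\psi_f\circ\alpha=\alpha_f\circ\hat\phi_f .
\end{equation}

Since $\Phi_f$ is injective in degree $1$, the morphism $\psi_f$ is
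surjective. By \eqref{eq:comm}, $\phi_f$ is surjective on cotangent
spaces, hence surjective. Consider the following pairs of ideals in $R$
and $S$, for $f\in E$, $i\le q$, and $r\ge0$:
\[
\big(J^i_r(X),\,J^i_r(A)\big),\qquad
\big(\ker\phi_f,\,\ker\psi_f\big),\qquad
\big(\phi_f^{-1}J^i_r(X_f),\,\psi_f^{-1}J^i_r(A_f)\big).
\]
There are finitely many such pairs, because jump ideals are unit ideals
for large $r$. Taking preimages under a surjection commutes with
completion. Hence, by Proposition~\ref{prop:formal} and
\eqref{eq:comm}, $\alpha$ matches the completions of the two ideals in
each pair.

Lemma~\ref{lem:artin} now provides an isomorphism $e\colon R\to S$
matching all the pairs. In view of the second type of pair, $e$
descends to isomorphisms $e_f\colon R_f\to S_f$ with
$\psi_f\circ e=e_f\circ\phi_f$. In view of the first and third types,
$e$ and $e_f$ match the jump ideals, and thus also the reduced germs
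which they define. We take $a$ and $a_f$ to be the corresponding
isomorphisms of germs.

It remains to see that the vertical arrows in \eqref{eq:main} are maps
of pairs. By what we just proved, it is enough to check this for the
left one; we argue as in \cite[Lem.~2.6]{MPPS}. A homomorphism from
$S_f$ to a field $\kappa$ gives a flat connection $\omega'$ on $A_f$
with coefficients in $\kappa$. Let $\omega=\Phi_f(\omega')$. For
$i\le q$, the map
\[
H^i(A_f\otimes V\otimes\kappa,d_{\omega'})\longrightarrow
H^i(A\otimes V\otimes\kappa,d_\omega)
\]
is injective. Indeed, if $\Phi_f(z)=d_\omega b$ with $z$ of degree $i$,
then $b=\Phi_f(b')$ for some $b'$, and $z=d_{\omega'}b'$, both by
hypothesis~\eqref{h2}. By \eqref{eq:points}, every prime ideal of $S_f$
containing $J^i_r(A_f)$ therefore contains $\psi_f(J^i_r(A))$. In other
words, $\psi_f(J^i_r(A))\subseteq\sqrt{J^i_r(A_f)}$, and the proof is
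complete. \qed

\end{document}
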